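\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eng}{\mathsf{eng}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\UMD}{\operatorname{UMD}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\title[Banach-valued modulation invariant forms]{A short proof of the Banach-valued bounds\\ for modulation invariant trilinear forms}
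\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Plinio, Li, Martikainen and Vuorinen on the extension to intermediate $\UMD$ spaces of trilinear multipliers singular along a line, such as the bilinear Hilbert transform. The argument yields a larger range of exponents. Phase-space projections are replaced by dyadic conditional expectations, and almost orthogonality is needed only for single tiles and Hilbert-valued functions. The $\UMD$ property enters once, through the linear Mihlin multiplier theorem.
\end{abstract}
\maketitle

\section{Introduction and main results}

Fix complex Banach spaces $\X_1,\X_2,\X_3$ and a trilinear form of norm at most one on their product, written as $x_1x_2x_3=\prod_k x_k$. Let $\Gamma=\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0\}$, and let $\beta\in\Gamma$ be a unit vector with pairwise distinct coordinates. We consider the forms
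\begin{equation}\label{e:form}
\Lambda_m(f_1,f_2,f_3)=\int_\Gamma m(\xi)\prod_{k=1}^3\widehat{f_k}(\xi_k)\dd\xi,\qquad f_k\in\mathcal S(\R)\otimes\X_k,
\end{equation}
where $m$ is smooth on $\Gamma\setminus\beta^\perp$ and, for every multi-index $\nu$,
\begin{equation}\label{e:decay}
|\partial^\nu m(\xi)|\le C_\nu\dist(\xi,\beta^\perp)^{-|\nu|}.
\end{equation}
The identity $\int\langle T_m(f_1,f_2),f_3\rangle=\Lambda_m(f_1,f_2,f_3)$ defines a bounded continuous function $T_m(f_1,f_2):\R\to\X_3'$. For $m(\xi)=\operatorname{sgn}(\xi\cdot\beta)$, the operator $T_m$ is a multiple of a bilinear Hilbert transform. The scalar theory is due to Lacey and Thiele \cite{LT1,LT2} for this symbol, and to Muscalu, Tao and Thiele \cite{MTT} in general.

\subsection{Main results}
Let $2\le q<\infty$. A Banach space $\X$ is \emph{$q$-Hilbertian} if it is a complex interpolation space $[\mathcal Y,H]_{2/q}$ between a Banach space $\mathcal Y$ and a Hilbert space $H$. If $\mathcal Y$ can be taken to be $\UMD$, then $\X$ is itself $\UMD$ and is called \emph{$q$-intermediate} $\UMD$. To the exponents
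\begin{equation}\label{e:exp}
1<p_1,p_2\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}>0
\end{equation}
we attach the point $\alpha=(\frac1{p_1},\frac1{p_2},1-\frac1p)$ of the plane $\alpha_1+\alpha_2+\alpha_3=1$.

\begin{thm}\label{t:main}
Let $\X_k$ be a $q_k$-Hilbertian $\UMD$ space, $k=1,2,3$. Assume \eqref{e:decay}, \eqref{e:exp} and
\begin{equation}\label{e:range}
\sum_{k=1}^3\min\Big\{\frac1{q_k},\,1-\alpha_k\Big\}>1.
\end{equation}
Then, for all $f_k\in\mathcal S(\R)\otimes\X_k$,
\begin{equation}\label{e:main}
\|T_m(f_1,f_2)\|_{L^p(\R;\X_3')}\lesssim\|f_1\|_{L^{p_1}(\R;\X_1)}\|f_2\|_{L^{p_2}(\R;\X_2)}.
\end{equation}
\end{thm}

The class of forms \eqref{e:form} is invariant under permutations of the three indices, so the remaining adjoints of $\Lambda_m$ are covered by relabeling the spaces together with their exponents $q_k$. The main theorem of Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV} is the following special case.

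\begin{cor}\label{c:hex}
Let $\X_k$ be $q_k$-intermediate $\UMD$, and suppose that
\begin{equation}\label{e:rho}
\rho\coloneqq\frac1{q_1}+\frac1{q_2}+\frac1{q_3}-1>0.
\end{equation}
Under \eqref{e:decay} and \eqref{e:exp}, the bound \eqref{e:main} holds whenever $\alpha$ lies in the interior of the hexagon $\mathcal H$ with vertices
\[
\alpha_i=\frac1{q_i}+\rho(q_i-1),\quad \alpha_j=\frac1{q_j},\quad \alpha_l=\frac1{q_l}-\rho q_i,\qquad\{i,j,l\}=\{1,2,3\}.
\]
\end{cor}

\begin{proof}
The left side of \eqref{e:range} is a concave function $\Psi$ of $\alpha$. As all $q_k\ge2$, we have $\rho\le1/q_i$; in particular \eqref{e:rho} excludes infinite $q_i$. At a vertex,
\[
1-\alpha_i=(q_i-1)\Big(\frac1{q_i}-\rho\Big)\ge\frac1{q_i}-\rho,\qquad 1-\alpha_j\ge\frac1{q_j},\qquad 1-\alpha_l\ge\frac1{q_l}.
\]
Hence $\Psi\ge1$ on $\mathcal H$. At the point $\alpha_k=1/q_k-\rho/3$ we have $\Psi=1+\rho$. By concavity, $\Psi>1$ in the interior of $\mathcal H$.
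\end{proof}

The range \eqref{e:range} can be strictly larger than the hexagon. Take the duality form on $\X\times\X'\times\mathbb C$, with $\X$ $q$-intermediate $\UMD$ and $q<4$. Then \eqref{e:range} allows all $p_1=p_2\in(\frac43,2]$, while the interior of $\mathcal H$ contains points with $p\le1$ only if $q<3$.

Intermediate $\UMD$ spaces were brought into time-frequency analysis by Hyt\"onen and Lacey \cite{HL}. The hexagon first appeared in the work of Hyt\"onen, Lacey and Parissis \cite{HLP} on the Walsh model, later revisited by Amenta and Uraltsev \cite{AU1}. We know of two earlier proofs in the Fourier case. That of \cite{DLMV} extends the phase-space projections of \cite{MTT2} to $\UMD$ spaces and applies the bilinear Calder\'on--Zygmund theorem of \cite{DLMV1}. The independent proof of Amenta and Uraltsev \cite{AU2}, which treats the bilinear Hilbert transform, goes through outer Lebesgue spaces, $\gamma$-norms and defect sizes. Both rest on an almost orthogonality estimate for families of trees, which is carried from Hilbert spaces to intermediate spaces by interpolation.

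\subsection{Techniques of proof and novelties}
We use none of these tools. The guiding observation is that \eqref{e:rho} provides a power gain, so that logarithmic losses are harmless. There are three main points.

First, interpolation is performed once, on the function itself. Lemma \ref{l:hilb} replaces each $f_k$ by a Hilbert-valued function which controls its pairings with all scalar test functions. Tiles are selected according to single wave packet coefficients of these new functions, and are counted by the weak Bessel inequality familiar from \cite{LT1}.

Second, the tree estimate, Lemma \ref{l:tree}, assumes only that the integrals of the $f_k$ over intervals are small. Its proof replaces the primitive of $f_k$ by a piecewise linear interpolant and integrates by parts once. What remains is a paraproduct of bounded functions, which takes a few lines to estimate.

Third, the passage from wave packets to sharp integrals costs only a logarithm. If the wave packet coefficients are small on $N$ adjacent tiles, then so are the integrals over intervals, up to a factor $\log N$ and an error $N^{-1/2}$. This information is available on a selected tree except for a portion whose measure is that of $O(\log N)$ scales, and that portion is estimated trivially.

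Several ideas come from earlier work. Selection by single tiles, with conditional expectations as tree projections, is standard in the Walsh model; for Hilbertian $\UMD$ spaces see \cite{AU1}. In the Fourier setting, Fraccaroli, Saari and Thiele \cite{FST} construct phase-space projections controlled by single tile sizes, using primitives of Littlewood--Paley pieces. Di Plinio \cite{DP} has recently shown that single tile packing suffices for the $\UMD$-valued Carleson theorem, by means of model sums with sharp spatial cutoffs and a projection modeled on that of \cite{DLMV}. These two articles are the closest to ours in strategy. The third point above is what lets us do without their projections. Conditional expectations also occur in tree estimates for Carleson operators, see \cite[Lemma 4.4.6]{ZK}, and random signs are used for $\UMD$-valued paraproducts in \cite{DLMV1}. A continuous frequency parameter is used in \cite{DT,AU2}. The deduction of $L^p$ bounds from a local estimate follows the approach of \cite{BM,CDPO}.

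\subsection*{Plan of the paper}
Section \ref{s:model} lists the classical results we quote and reduces \eqref{e:form} to model sums. Section \ref{s:proof} states four lemmas and derives Theorem \ref{t:main} from them. The tree lemma is proved in Section \ref{s:tree}, and the other three in Section \ref{s:lemmas}.

\section{Space-frequency model sums}\label{s:model}

\subsection{Notation}
Norms of vectors are denoted by $|\cdot|$. We write
\[
\e_\eta(x)=\e^{i\eta x},\qquad \widehat f(\eta)=\int f\e_{-\eta},\qquad \varphi_t(x)=t^{-1}\varphi(x/t).
\]
The scale $t$ always ranges over $2^{\mathbb Z}$. The grid of half-open dyadic intervals is $\D$, and $\M$ is the uncentered Hardy--Littlewood maximal operator. For $I\in\D$ and $1\le s<\infty$ let
\[
\chi_I(x)=\Big(1+\frac{\dist(x,I)}{|I|}\Big)^{-1},\qquad
\langle f\rangle_{s,I}=\Big(\frac1{|I|}\int_\R|f|^s\chi_I^6\Big)^{1/s}.
\]
Note that $\langle f\rangle_{s,I}^s\lesssim\inf_I\M(|f|^s)$. For a Schwartz function $\varphi$ we put
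\[
\|\varphi\|_*=\sup_x\,(1+|x|)^{10}\big(|\varphi(x)|+|\varphi'(x)|+|\varphi''(x)|\big).
\]
Implicit constants may depend on the spaces $\X_k$, the exponents, $\beta$ and the constants in \eqref{e:decay}.

\subsection{Classical results}
Besides the maximal theorem and Plancherel's theorem for Hilbert-valued functions, we use the following facts.
\begin{itemize}
\item[a.] \emph{Mihlin's theorem} \cite[Theorem 5.3.18]{HNVW}. If $\X$ is $\UMD$ and the scalar symbol $\sigma\in C^1(\R\setminus\{0\})$ satisfies $|\sigma(\zeta)|+|\zeta\sigma'(\zeta)|\le1$, then the multiplier $\sigma$ is bounded on $L^2(\R;\X)$, with a bound depending only on $\X$.

\item[b.] \emph{The contraction principle} \cite[Proposition 3.2.10]{HNVW}. For independent random signs $\eps_j$, finitely many vectors $x_j$ in a Banach space and scalars $|a_j|\le1$, one has $\mathbb E|\sum\eps_ja_jx_j|^2\le4\,\mathbb E|\sum\eps_jx_j|^2$.

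\item[c.] \emph{Calder\'on's three lines inequality} \cite[Lemma 4.3.2]{BL}. Let $\mathcal F(\mathcal Y,H)$ be the space of analytic functions on the unit strip which defines the complex method. For $0<\theta<1$ there is a probability measure $\mu$ on $\R$ such that every $V\in\mathcal F(\mathcal Y,H)$ satisfies
\[
|V(\theta)|_{[\mathcal Y,H]_\theta}\le\sup_{s\in\R}|V(is)|_{\mathcal Y}^{1-\theta}\Big(\int|V(1+is)|_H\dd\mu(s)\Big)^\theta.
\]

\item[d.] \emph{Reiteration} \cite[Theorem 4.6.1]{BL}, \cite{Cw}. For $0<\theta_0,\theta_1<1$ one has $[[\mathcal Y,H]_{\theta_0},H]_{\theta_1}=[\mathcal Y,H]_{(1-\theta_1)\theta_0+\theta_1}$. Hence a $q$-Hilbertian space is $r$-Hilbertian for all $q\le r<\infty$. For $q=2$ the space is a Hilbert space, and this is trivial.
\end{itemize}

\subsection{Model sums}
The line $\Gamma\cap\beta^\perp$ is spanned by $(\beta_2-\beta_3,\beta_3-\beta_1,\beta_1-\beta_2)$, which has no zero coordinate. Let $\gamma$ be a multiple of this vector with $\min_k|\gamma_k|=1$.

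A \emph{model} consists of the following data.
\begin{itemize}
\item[i.] Schwartz functions $\varphi_1,\varphi_2,\varphi_3$ with $\|\varphi_k\|_*\le1$ and $\supp\widehat{\varphi_k}\subset[-1,1]$, such that the three sets $\gamma_k^{-1}\supp\widehat{\varphi_k}$ are pairwise disjoint.
\item[ii.] A measurable function $a(t,\eta)$ with $|a|\le1$, which vanishes unless $t$ lies in a finite set and $\eta$ in a bounded set.
\end{itemize}
A \emph{tile} is a pair $(I,\eta)\in\D\times\R$. For a tile, and for a collection $\I\subset\D$, we define the following forms in $f_1,f_2,f_3$:
\[
\Lambda_{I,\eta}=a(|I|,\eta)\int_I\prod_{k=1}^3(\varphi_k)_{|I|}*(\e_{-\gamma_k\eta}f_k),
\qquad
\Lambda_\I=\sum_{I\in\I}|I|\int_\R\Lambda_{I,\eta}\dd\eta.
\]
They converge absolutely for Schwartz functions, and also for bounded functions if $\I$ is finite. All estimates below are uniform in the model.

\begin{lem}\label{l:model}
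For fixed $f_k\in\mathcal S(\R)\otimes\X_k$ we have $|\Lambda_m|\lesssim\sup|\Lambda_\D|$, where the supremum is over all models.
\end{lem}

\begin{proof}
By Fourier inversion, $\Lambda_\D$ is a constant multiple of the form \eqref{e:form} with symbol
\begin{equation}\label{e:symbol}
\sum_t\int a(t,\eta)\prod_{k=1}^3\widehat{\varphi_k}\big(t(\xi_k-\gamma_k\eta)\big)\,t\dd\eta.
\end{equation}
Take nonnegative $b\in C_c^\infty(\R)$ and $c\in C_c^\infty(\R\setminus\{0\})$ with $\int b=1$ and $\sum_tc(ty)=1$ for $y\ne0$. Define $\Theta(x\gamma+y\beta)=b(x)c(y)$. We choose the supports so small that $\supp\Theta\subset(-1,1)^3$. For $\xi\in\Gamma\setminus\R\gamma$,
\begin{equation}\label{e:whitney}
m(\xi)=\sum_t\int m_{t,\eta}\big(t(\xi-\eta\gamma)\big)\,t\dd\eta,\qquad
m_{t,\eta}(\zeta)\coloneqq m(\eta\gamma+\zeta/t)\Theta(\zeta).
\end{equation}
By dominated convergence, it suffices to treat the truncations of \eqref{e:whitney} to finitely many $t$ and bounded $\eta$.

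If $\zeta\in\Gamma\setminus\R\gamma$, the numbers $\zeta_k/\gamma_k$ are pairwise distinct, because two coordinates determine a point of $\Gamma$. We split $\Theta$ by a finite smooth partition of unity into pieces of small support and treat each piece separately. We may then assume that $\prod_k\widehat{\varphi_k}(\zeta_k)=1$ on $\supp\Theta$, for fixed Schwartz functions $\varphi_k$ with the support properties in i. By \eqref{e:decay}, the $m_{t,\eta}$ form a bounded subset of $C_c^\infty(\Gamma)$. Fourier inversion on $\Gamma$ gives
\[
m_{t,\eta}(\zeta)=\int_\Gamma a_u(t,\eta)\prod_{k=1}^3\e^{iu_k\zeta_k}\widehat{\varphi_k}(\zeta_k)\dd u,\qquad|a_u(t,\eta)|\lesssim(1+|u|)^{-33}.
\]
Insert this in the truncated sum \eqref{e:whitney}. Since $\|\varphi_k(\cdot+u_k)\|_*\lesssim(1+|u|)^{10}$, each $u$ contributes $O((1+|u|)^{-3})$ times the symbol \eqref{e:symbol} of a model. Integration in $u$ finishes the proof.
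\end{proof}

\section{Proof of Theorem \ref{t:main}: tree and energy estimates}\label{s:proof}

We state the four lemmas, combine them into a local estimate, and then deduce the theorem.

\subsection{Trees}
A \emph{tree} with top $J\in\D$ is a finite, possibly empty, collection $\T$ of dyadic subintervals of $J$ such that
\[
I\in\T,\quad I'\in\D,\quad I\subset I'\subset J\implies I'\in\T.
\]

\begin{lem}[tree lemma]\label{l:tree}
Let the $\X_k$ be $\UMD$ and let $\T$ be a tree with top $J$. Let $\psi_1,\psi_2,\psi_3$ be Schwartz functions with $\|\psi_k\|_*\lesssim1$, at least two of which have integral zero. Suppose that $f_k\in L^\infty(\R;\X_k)$ and $\lambda_k>0$ satisfy
\begin{equation}\label{e:treehyp}
\Big|\int_x^yf_k\Big|\le\lambda_k|I|\chi_I(y)^{-7},\qquad x\in I\in\T,\quad y\in\R.
\end{equation}
Then, for all scalars $|a_I|\le1$,
\[
\Big|\sum_{I\in\T}a_I\int_I\prod_{k=1}^3(\psi_k)_{|I|}*f_k\Big|\lesssim\lambda_1\lambda_2\lambda_3|J|.
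\]
\end{lem}

\subsection{Hilbert-valued estimates}
The next lemma contains all that the local estimate needs from the interpolation hypothesis.

\begin{lem}\label{l:hilb}
Let $\X$ be $q$-Hilbertian and let $f:\R\to\X$ be a simple function. There is a simple function $F$ with values in a Hilbert space such that $|F|^2\le|f|^{q'}$ and, for all $\phi\in L^1(\R)$,
\[
\Big|\int f\phi\Big|\le2\Big(\int|f|^{q'}|\phi|\Big)^{1-2/q}\Big|\int F\phi\Big|^{2/q}.
\]
\end{lem}

Let $\Phi_I$ be the class of scalar functions $\phi$ with
\[
|\phi|\le|I|^{-1}\chi_I^6,\qquad\supp\widehat\phi\subset\big[-|I|^{-1},|I|^{-1}\big].
\]
The \emph{energy} of a bounded Hilbert-valued function $F$ on a tile is
\[
\eng(F;I,\eta)=\sup_{\phi\in\Phi_I}\big|\widehat{\phi F}(\eta)\big|^2.
\]
By the Cauchy--Schwarz inequality, $\eng(F;I,\eta)\lesssim\langle F\rangle_{2,I}^2$. A set of tiles is \emph{separated} if any two distinct members $(I,\eta)$, $(I',\eta')$ with $I\subset I'$ satisfy $|\eta-\eta'|>4/|I|$.

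\begin{lem}[energy lemma]\label{l:energy}
Let $F$ be bounded and Hilbert-valued, $I_0\in\D$ and $\lambda>0$. Let $\mathbb P$ be a finite separated set of tiles $(I,\eta)$, each with $I\subset I_0$ and $\eng(F;I,\eta)>\lambda$. Then
\[
\sum_{(I,\eta)\in\mathbb P}|I|\lesssim\lambda^{-1}|I_0|\langle F\rangle_{2,I_0}^2.
\]
\end{lem}

The last lemma links energies to the hypothesis \eqref{e:treehyp}.

\begin{lem}\label{l:sharp}
Let $F$ be bounded and Hilbert-valued. For $N\ge2$, $x\in I\in\D$ and $y\in\R$,
\[
\Big|\int_x^yF\Big|\lesssim|I|\chi_I(y)^{-7}\Big(\log N\sup_{|\eta|\le N/|I|}\eng(F;I,\eta)^{1/2}+N^{-1/2}\langle F\rangle_{2,I}\Big).
\]
\end{lem}

\subsection{The local estimate}

\begin{prop}\label{p:local}
Let $\X_k$ be $q_k$-Hilbertian $\UMD$ spaces satisfying \eqref{e:rho}, and let $f_k\in\mathcal S(\R)\otimes\X_k$. For every nonempty tree $\I$ with top $I_0$,
\[
|\Lambda_\I|\lesssim|I_0|\prod_{k=1}^3\max_{I\in\I}\,\langle f_k\rangle_{q_k',I}.
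\]
\end{prop}

\begin{proof}
Each $f_k$ is a pointwise limit of simple functions of norm at most $|f_k|$. By dominated convergence and homogeneity, we may therefore assume that the $f_k$ are simple and that $\langle f_k\rangle_{q_k',I}\le1$ for all $I\in\I$. Let $F_k$ be given by Lemma \ref{l:hilb}. For $I\in\I$ we have $\langle F_k\rangle_{2,I}\le1$ and
\begin{equation}\label{e:transfer}
\Big|\int f_k\phi\Big|\le2\Big|\int F_k\phi\Big|^{2/q_k}\qquad\text{whenever }|\phi|\le|I|^{-1}\chi_I^6.
\end{equation}
From now on all tiles belong to $\I\times\R$. Put
\[
E(I,\eta)=\max_k\eng(F_k;I,\gamma_k\eta)\lesssim1.
\]
If $x\in I$, then $(\varphi_k)_{|I|}(x-\cdot)\in\Phi_I$. By \eqref{e:transfer}, the $k$-th factor in the integrand of $\Lambda_{I,\eta}$ is $O(E(I,\eta)^{1/q_k})$, so that
\begin{equation}\label{e:onetile}
|\Lambda_{I,\eta}|\lesssim|I|\,E(I,\eta)^{1+\rho}.
\end{equation}

\smallskip\noindent\emph{Step 1: selection.}
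We say that $(J,\xi)$ \emph{covers} $(I,\eta)$ if $I\subset J$ and $|\eta-\xi|\le4/|I|$. We select a sequence of tiles in stages $n=1,2,\dots$ At stage $n$, as long as some tile with $E>2^{-n}$ is not covered by any tile selected so far, we select one such tile whose interval is as long as possible.

Lengths do not increase within a stage, so the set $\mathbb P_n$ of tiles selected at stage $n$ is separated. It remains so when all frequencies are multiplied by $\gamma_k$, since $|\gamma_k|\ge1$. We split it according to the index $k$ attaining $E$ and apply Lemma \ref{l:energy} to its finite subsets. This gives
\begin{equation}\label{e:count}
\sum_{(J,\xi)\in\mathbb P_n}|J|\lesssim2^n|I_0|.
\end{equation}
In particular, as $\I$ is finite, every stage terminates.

Every tile with $E>0$ is eventually covered, and by \eqref{e:onetile} the other tiles contribute nothing to $\Lambda_\I$. Assign each covered tile to the first selected tile which covers it. We claim that the tiles assigned to $(J,\xi)\in\mathbb P_n$ contribute
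\begin{equation}\label{e:claim}
O\big((n^22^{-n})^{1+\rho}|J|\big)
\end{equation}
to $\Lambda_\I$. Together with \eqref{e:count}, this yields
\[
|\Lambda_\I|\lesssim|I_0|\sum_{n\ge1}n^{2+2\rho}2^{-n\rho}\lesssim|I_0|,
\]
which is the proposition.

\smallskip\noindent\emph{Step 2: the assigned tiles.}
Fix $(J,\xi)\in\mathbb P_n$ and let $\I(J)=\{I\in\I:I\subset J\}$. Call a tile \emph{free} if it is not covered by any tile selected before $(J,\xi)$. Free tiles satisfy $E\lesssim2^{-n}$: for $n\ge2$ because stage $n-1$ has terminated, and for $n=1$ because $E\lesssim1$. The contribution to be estimated is
\begin{equation}\label{e:contribution}
\sum_{I\in\I(J)}\int_{\Omega_I}\Lambda_{I,\xi+\tau/|I|}\dd\tau,\qquad
\Omega_I\coloneqq\{\tau\in[-4,4]:(I,\xi+\tau/|I|)\text{ is free}\}.
\end{equation}
With the convention $\inf\varnothing=\infty$, define
\[
\delta(I)=|I|\inf\{|\xi-\xi'|:(J',\xi')\text{ selected before }(J,\xi),\ J'\supset I\}.
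\]
For every tile $(J',\xi')$ in this infimum, $\Omega_I$ is disjoint from the translate of $[-4,4]$ by $|I|(\xi'-\xi)$. Also, the infimum can only decrease when $I$ shrinks. Thus
\begin{equation}\label{e:delta}
|\Omega_I|\le\min\{8,\delta(I)\},\qquad\qquad\delta(I)\le\frac{|I|}{|I'|}\,\delta(I')\quad\text{if }I\subset I'.
\end{equation}
It follows that $\T=\{I\in\I(J):\delta(I)>2^n+4\}$ is a tree with top $J$.

The intervals of $\I(J)\setminus\T$ containing a given point form a chain, along which $\delta$ is at least halved at each step. By \eqref{e:onetile} and \eqref{e:delta}, the part of \eqref{e:contribution} coming from $\I(J)\setminus\T$ is at most a constant times
\[
2^{-n(1+\rho)}\int_J\sum_{I\in\I(J)\setminus\T}|\Omega_I|\mathbf 1_I
\le2^{-n(1+\rho)}|J|\sum_{l\ge0}\min\{8,2^{-l}(2^n+4)\}.
\]
The last sum is $O(n)$, in agreement with \eqref{e:claim}.

\smallskip\noindent\emph{Step 3: the tree $\T$.}
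If $I\in\T$, then every tile $(I,\eta)$ with $|\eta-\xi|\le2^n/|I|$ is free, by the definition of $\delta$. Since $|\gamma_k|\ge1$, we obtain
\[
\eng(\e_{-\gamma_k\xi}F_k;I,\eta)\lesssim2^{-n},\qquad|\eta|\le2^n/|I|.
\]
Given $x\in I$ and $y\in\R$, let $\phi$ equal $|I|^{-1}\chi_I(y)^7\e_{-\gamma_k\xi}$ between $x$ and $y$, and zero elsewhere. Lemma \ref{l:sharp} with $N=2^n$ gives $|\int F_k\phi|\lesssim n2^{-n/2}$. As $|\phi|\le|I|^{-1}\chi_I^6$, it follows from \eqref{e:transfer} that $h_k=\e_{-\gamma_k\xi}f_k$ satisfies \eqref{e:treehyp} with
\[
\lambda_k\sim(n^22^{-n})^{1/q_k}.
\]

Fix $\tau\in[-4,4]$ and set $\psi_k=\e_{\gamma_k\tau}\varphi_k$. Then $\|\psi_k\|_*\lesssim1$, and by property i.\ of the model, $\int\psi_k=\widehat{\varphi_k}(-\gamma_k\tau)$ is nonzero for at most one $k$. Moreover,
\[
(\varphi_k)_t*(\e_{-\gamma_k\tau/t}h_k)=\e_{-\gamma_k\tau/t}\cdot\big((\psi_k)_t*h_k\big).
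\]
The three exponentials on the right have product one, because $\gamma\in\Gamma$. Therefore
\[
\Lambda_{I,\xi+\tau/|I|}=a(|I|,\xi+\tau/|I|)\int_I\prod_{k=1}^3(\psi_k)_{|I|}*h_k.
\]
We apply Lemma \ref{l:tree} with $a_I=\mathbf 1_{\Omega_I}(\tau)a(|I|,\xi+\tau/|I|)$ and integrate in $\tau$. The part of \eqref{e:contribution} coming from $\T$ is thus $O(\lambda_1\lambda_2\lambda_3|J|)$, and \eqref{e:claim} is proved.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
All the numbers $1-\alpha_k$ are positive. By \eqref{e:range} and reiteration, we may increase the $q_k$ so that \eqref{e:rho} holds and $1/q_k<1-\alpha_k$ for each $k$. With $s_k=q_k'\in(1,2]$, the latter inequality reads $s_k\alpha_k<1$.

Normalize $\|f_1\|_{p_1}=\|f_2\|_{p_2}=1$. If $p>1$, let $f_3\in C_c^\infty(\R)\otimes\X_3$ satisfy $\|f_3\|_{p'}=1$. In all cases, set
\[
w=\sum_{k:\,\alpha_k>0}\M(|f_k|^{s_k})^{1/(s_k\alpha_k)},\qquad W=\big(\M(w^{1/2})\big)^2,\qquad A(I)=\inf_Iw.
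\]
The maximal theorem gives $\int W\lesssim\int w\lesssim1$. The functions $w$ and $W$ are positive and continuous, as $\M$ preserves the class of bounded uniformly continuous functions. If $p\le1$, then $-1<\alpha_3\le0$ and $W$ does not involve $f_3$. In this case, let $f_3\in C_c^\infty(\R)\otimes\X_3$ be any function with $|f_3|\le W^{\alpha_3}$.

We claim that
\begin{equation}\label{e:averages}
\langle f_k\rangle_{s_k,I}\lesssim A(I)^{\alpha_k},\qquad I\in\D,\quad k=1,2,3.
\end{equation}
If $\alpha_k>0$, this follows from $\langle f_k\rangle_{s_k,I}^{s_k}\lesssim\inf_I\M(|f_k|^{s_k})$. If $\alpha_k=0$, then $|f_k|\le1$. If $\alpha_3<0$, we use $W\ge A(I)(\M\mathbf 1_I)^2\ge A(I)\chi_I^2$. This gives $|f_3|^{s_3}\le A(I)^{s_3\alpha_3}\chi_I^{-4}$, and \eqref{e:averages} follows again.

Let $\D_R$ be the finite set of dyadic intervals $I\subset[-R,R)$ with $|I|\ge1/R$. As $A$ is monotone with respect to inclusion, the collection
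\[
\{I\in\D_R:2^j\le A(I)<2^{j+1}\},\qquad j\in\mathbb Z,
\]
splits into trees whose tops are its maximal elements. These tops are disjoint subsets of $\{w\ge2^j\}$. By Proposition \ref{p:local}, \eqref{e:averages} and $\sum_k\alpha_k=1$,
\[
|\Lambda_{\D_R}|\lesssim\sum_{j\in\mathbb Z}2^j|\{w\ge2^j\}|\lesssim\int w\lesssim1.
\]
Letting $R\to\infty$ and using Lemma \ref{l:model}, we get $|\Lambda_m(f_1,f_2,f_3)|\lesssim1$.

For $p>1$, this is \eqref{e:main} by duality. For $p\le1$, write $T=T_m(f_1,f_2)$. Since $T$ and $W$ are continuous, taking the supremum over $f_3$ gives $\int|T|W^{\alpha_3}\lesssim1$. As $-p\alpha_3=1-p$, H\"older's inequality yields
\[
\int|T|^p\le\Big(\int|T|W^{\alpha_3}\Big)^p\Big(\int W\Big)^{1-p}\lesssim1.
\]
This completes the proof. \qed

\section{Conditional expectations and the proof of the tree lemma}\label{s:tree}

We may assume that $\T\ne\varnothing$ and $\lambda_k=1$. Let $\mathcal L$ be the collection of maximal dyadic subintervals of $J$ which do not belong to $\T$. It is a finite partition of $J$, and the parent of each $L\in\mathcal L$ belongs to $\T$. Define
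\[
g_k=\sum_{L\in\mathcal L}\frac{\mathbf 1_L}{|L|}\int_Lf_k.
\]
By \eqref{e:treehyp} for the parents, $|g_k|\le2\cdot\mathbf 1_J$. We first replace $f_k$ by $g_k$, and then estimate the resulting paraproduct.

\subsection{The error terms}
We drop the index $k$. Let $U_t$ be the union of the intervals of $\T$ of length $t$, and let $K_t(z)=t^{-2}(1+|z|/t)^{-10}$, so that $|(\psi_t)'|\lesssim K_t$. For $x\in U_t$, integration by parts and \eqref{e:treehyp} give
\[
|\psi_t*f(x)|\lesssim\int K_t(x-y)\Big|\int_x^yf\Big|\dd y\lesssim1.
\]
Clearly $|\psi_t*g|\lesssim1$ as well. Hence the $f_k$ may be replaced by the $g_k$, one at a time and with total error $O(|J|)$, provided that
\begin{equation}\label{e:error}
\sum_t\int_{U_t}|\psi_t*(f-g)|\lesssim|J|.
\end{equation}

To prove \eqref{e:error}, let $B(y)=\int_{\inf J}^y(f-g)$. This function vanishes at the endpoints of every $L\in\mathcal L$, and $|B|\le4|L|$ on $L$. After an integration by parts, the left side of \eqref{e:error} is at most a constant times
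\[
\sum_t\int_{U_t}\int_\R K_t(x-y)|B(y)|\dd y\dd x.
\]
Consider the part where $y$ lies in a given $L\in\mathcal L$. The scales $t>|L|$ contribute at most a constant times $\sum_{t>|L|}t^{-1}|L|^2\le|L|$.

If $t\le|L|$, then $U_t$ is disjoint from $L$, because $\T$ is a tree and $L\notin\T$. So there is an endpoint $z$ of $L$ between any $x\in U_t$ and $y\in L$. Since $B(z)=0$, \eqref{e:treehyp} gives
\[
|B(y)|=\Big|\int_x^yf-\int_x^zf-\int_z^yg\Big|\lesssim t\Big(1+\frac{|x-y|}t\Big)^7.
\]
These scales therefore contribute at most a constant times
\[
\sum_{t\le|L|}\int_{\R\setminus L}\int_L\frac1t\Big(1+\frac{|x-y|}t\Big)^{-3}\dd y\dd x\lesssim\sum_{t\le|L|}t\lesssim|L|.
\]

For $y\notin J$, the same argument applies with $z$ an endpoint of $J$. Indeed, $U_t\subset J$ and only the scales $t\le|J|$ occur, so this part is $O(|J|)$. As $\sum_{L\in\mathcal L}|L|=|J|$, we have proved \eqref{e:error}.

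\subsection{The paraproduct}
By symmetry, assume that $\int\psi_2=\int\psi_3=0$. Put $a_t=\sum_{I\in\T,\,|I|=t}a_I\mathbf 1_I$. We write $(\psi_1)_t*g_1(x)=\int\psi_1(u)g_1(x-tu)\dd u$ and substitute $x=y+tu$. This gives
\begin{equation}\label{e:para}
\begin{split}
&\sum_t\int a_t\prod_{k=1}^3(\psi_k)_t*g_k\\
&\qquad=\int\psi_1(u)\int\sum_ta_t(y+tu)\,g_1(y)\,G^u_{2,t}(y)\,G^u_{3,t}(y)\dd y\dd u,
\end{split}
\end{equation}
where $G^u_{k,t}(y)=((\psi_k)_t*g_k)(y+tu)$ and $t$ runs over the finitely many scales of $\T$. With independent random signs $\eps_t$, the sum on the right equals
\[
\mathbb E\Big[g_1(y)\Big(\sum_t\eps_ta_t(y+tu)G^u_{2,t}(y)\Big)\Big(\sum_t\eps_tG^u_{3,t}(y)\Big)\Big].
\]
We use $|g_1|\le2$, the Cauchy--Schwarz inequality, and the contraction principle at each $y$. They bound the integral in $y$ by a constant times
\[
\prod_{k=2,3}\Big(\mathbb E\Big\|\sum_t\eps_tG^u_{k,t}\Big\|_{L^2(\R;\X_k)}^2\Big)^{1/2}.
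\]
The function $\sum_t\eps_tG^u_{k,t}$ is the image of $g_k$ under the multiplier $\sum_t\eps_tb(t\zeta)$, where $b(\zeta)=\e^{iu\zeta}\widehat{\psi_k}(\zeta)$. Since $b(0)=0$ and $\|\psi_k\|_*\lesssim1$,
\[
|b(\zeta)|+|\zeta b'(\zeta)|\lesssim(1+|u|)\min\{|\zeta|,|\zeta|^{-1}\}.
\]
By Mihlin's theorem, $\|\sum_t\eps_tG^u_{k,t}\|_2\lesssim(1+|u|)|J|^{1/2}$ for every choice of signs. Thus \eqref{e:para} is bounded in modulus by a constant times
\[
|J|\int|\psi_1(u)|(1+|u|)^2\dd u\lesssim|J|,
\]
and Lemma \ref{l:tree} follows. \qed

\section{Proofs of Lemmas \ref{l:hilb}, \ref{l:energy} and \ref{l:sharp}}\label{s:lemmas}

\subsection{Proof of Lemma \ref{l:hilb}}
If $q=2$, take $F=f$. Otherwise, let $\theta=2/q$ and $\X=[\mathcal Y,H]_\theta$. Write $f=\sum_jc_jv_j\mathbf 1_{E_j}$, with $c_j>0$, unit vectors $v_j$ and disjoint sets $E_j$. Choose $V_j$ in the unit ball of $\mathcal F(\mathcal Y,H)$ with $V_j(\theta)=v_j/2$, and set
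\[
f_z=\sum_jc_j^{\,q'(1-z/2)}V_j(z)\mathbf 1_{E_j},\qquad0\le\operatorname{Re}z\le1.
\]
Since $q'(1-\theta/2)=1$, we have for all $s\in\R$
\[
f_\theta=f/2,\qquad|f_{is}|_{\mathcal Y}\le|f|^{q'},\qquad|f_{1+is}|_H^2\le|f|^{q'}.
\]
Let $\mu$ be the measure in the three lines inequality, and let $F(x)\in L^2(\mu;H)$ be the function $s\mapsto f_{1+is}(x)$. Then $F$ is simple and $|F|^2\le|f|^{q'}$. For $\phi\in L^1(\R)$, the function $V(z)=\int f_z\phi$ belongs to $\mathcal F(\mathcal Y,H)$ and satisfies
\[
|V(is)|_{\mathcal Y}\le\int|f|^{q'}|\phi|,\qquad\int|V(1+is)|_H\dd\mu(s)\le\Big|\int F\phi\Big|_{L^2(\mu;H)}.
\]
As $2V(\theta)=\int f\phi$, the three lines inequality gives the claim. \qed

\subsection{Proof of Lemma \ref{l:energy}}
This is the usual $TT^*$ argument, localized by a polynomial. Let $x_0$ be the center of $I_0$ and $Q(x)=(i+(x-x_0)/|I_0|)^3$, so that $|Q|\sim\chi_{I_0}^{-3}$. For $P=(I,\eta)\in\mathbb P$, choose $\phi_P\in\Phi_I$ with $|\widehat{\phi_PF}(\eta)|^2>\lambda$, and let $v_P$ be the unit vector in the direction of $\widehat{\phi_PF}(\eta)$. Put $h_P=|I|\,Q\,\phi_P\,\e_{-\eta}$. Since $\chi_I\le\chi_{I_0}$ and $Q$ is a polynomial,
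\[
|h_P|\lesssim\chi_I^3,\qquad\supp\widehat{h_P}\subset\big[-\eta-|I|^{-1},-\eta+|I|^{-1}\big].
\]
Let $S=\sum_{(I,\eta)\in\mathbb P}|I|$ and $h=\sum_P\overline{h_P}\,v_P$. Then
\[
\lambda^{1/2}S\le\Big|\int\langle F/Q,h\rangle\Big|\lesssim|I_0|^{1/2}\langle F\rangle_{2,I_0}\|h\|_2,
\]
so it is enough to prove that $\|h\|_2^2\lesssim S$.

Fix $P=(I,\eta)$, and consider the tiles $P'=(I',\eta')\in\mathbb P$ with $|I'|\le|I|$ and $\langle h_P,h_{P'}\rangle\ne0$. They satisfy $|\eta'-\eta|\le2/|I'|$. If two of them have nested intervals $I''\subset I'$, then $|\eta'-\eta''|\le4/|I''|$, and the two tiles coincide because $\mathbb P$ is separated. Their intervals are thus pairwise disjoint. For $x'\in I'$ and $x\in\R$ we have $\chi_I(x)\chi_{I'}(x)\le2\chi_I(x')$, whence
\[
|\langle h_P,h_{P'}\rangle|\lesssim\int(\chi_I\chi_{I'})^{3/2}\chi_{I'}^{3/2}\lesssim|I'|\inf_{I'}\chi_I^{3/2}\le\int_{I'}\chi_I^{3/2}.
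\]
The sum over these $P'$ is therefore $O(|I|)$. Expanding $\|h\|_2^2$ and summing over $P$ gives $\|h\|_2^2\lesssim S$. \qed

\subsection{Proof of Lemma \ref{l:sharp}}
By translation and dilation we may assume that $I=[0,1)$. Fix a nonzero Schwartz function $\kappa\ge0$ with $\supp\widehat\kappa\subset[-1,1]$. Since $(1+|u|)^{-1}\le\chi_I(z-u)/\chi_I(z)\le1+|u|$, a suitable positive multiple $\phi$ of $\chi_I^6*\kappa$ satisfies
\[
\phi\in\Phi_I,\qquad\phi\gtrsim\chi_I^6,\qquad|\phi'|\lesssim\chi_I^6.
\]
Let $h$ equal $1/\phi$ on the segment between $x$ and $y$, and zero elsewhere. The segment has length at most $\chi_I(y)^{-1}$, and on it $|1/\phi|+|(1/\phi)'|\lesssim\chi_I(y)^{-6}$. So both the $L^1$ norm and the total variation of $h$ are $O(\chi_I(y)^{-7})$, and
\[
|\widehat h(\eta)|\lesssim\chi_I(y)^{-7}(1+|\eta|)^{-1}.
\]
By Parseval's identity,
\[
\Big|\int_x^yF\Big|=\Big|\int(\phi F)h\Big|\lesssim\chi_I(y)^{-7}\int\frac{|\widehat{\phi F}(\eta)|}{1+|\eta|}\dd\eta.
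\]
The region $|\eta|\le N$ contributes $O(\log N\sup_{|\eta|\le N}\eng(F;I,\eta)^{1/2})$ to the last integral. By the Cauchy--Schwarz inequality and Plancherel's theorem, the region $|\eta|>N$ contributes $O(N^{-1/2}\|\phi F\|_2)$. Since $\|\phi F\|_2\le\langle F\rangle_{2,I}$, the lemma follows. \qed

\end{document}
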